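\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\eps}{\varepsilon}

\title{The local dimension of the classical Lagrange and Markov spectra outside a small exceptional set}
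\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ and $M$ be the classical Lagrange and Markov spectra, and let $d(t)=\dimH(L\cap(-\infty,t))$. Moreira asked whether the local dimension of $L$ is non-decreasing on $L'$ or, equivalently, equal to $d$. Erazo, Jeffreys and Moreira proved this on thirteen intervals. We consider the whole spectrum. We show that at every $t\in L'$ either both spectra have local dimension $d(t)$, or the local dimension of $L$ is at most $\frac23d(t)$. We also show that, below any $s>3$ up to the point where $d$ reaches $1$, even the closure of the set of exceptions has dimension less than $d(s)$. This gives intervals without exceptions which meet $L'$ and accumulate at $3$. Finally, we give three new explicit intervals. We do not decide whether exceptions exist.
\end{abstract}

\maketitle

\section{Introduction}

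The \emph{Lagrange spectrum} $L$ is the set of finite values of
\[\limsup_{p\in\Z,\ q\to\infty}\frac1{|q(q\alpha-p)|},\qquad \alpha\in\R\setminus\Q.\]
The \emph{Markov spectrum} $M$ is the set of finite values of $\sup_{v\in\Z^2\setminus\{0\}}1/|f(v)|$, where $f$ runs over the real binary quadratic forms of discriminant $1$. Both sets are closed and $L\subset M$. They are discrete below $3$, by Markov's theorem, and they contain the half-line starting at Freiman's constant $c_F=4.5278\ldots$. See \cite{CF} for the classical theory.

Moreira \cite{Mo18} showed that
\[d(t):=\dimH(L\cap(-\infty,t))=\dimH(M\cap(-\infty,t))\]
depends continuously on $t$ and is positive exactly when $t>3$. By \cite{MMPV}, it first takes the value $1$ at $t_1=3.334384\ldots$. For $t$ in the set $L'$ of accumulation points of $L$, put
\[\dloc(t):=\lim_{\eps\to0}\dimH(L\cap(t-\eps,t+\eps)).\]
It was asked in \cite{Mo18} whether $\dloc$ is non-decreasing. Erazo, Jeffreys and Moreira \cite{EJM} observed that this holds if and only if $\dloc=d$ on $L'$. Their main theorem states that
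\begin{equation}\label{eq:main}
\dloc(t)=\lim_{\eps\to0}\dimH(M\cap(t-\eps,t+\eps))=d(t)
\end{equation}
for all $t\in L'$ in thirteen explicit intervals, the first of which begins at $3.05082$.

In this paper we study \eqref{eq:main} on the whole of $L'$.

\subsection{Symbolic description of the spectra}

For a sequence $\ua=(a_j)_{j\in\Z}$ of positive integers, set
\[\lambda_j(\ua)=[a_j;a_{j+1},\dots]+[0;a_{j-1},a_{j-2},\dots],\qquad m(\ua)=\sup_{j}\lambda_j(\ua),\qquad \ell(\ua)=\limsup_{j\to+\infty}\lambda_j(\ua).\]
As Perron showed, $M$ and $L$ are the sets of finite values of $m$ and $\ell$. An overline denotes periodic repetition, a superscript $T$ denotes reversal, and $1^k$ is a string of $k$ ones. For a subshift $X$ we write $K(X)=\{[0;a_1,a_2,\dots]:\ua\in X\}$, and we put $\Sigma_t=\{\ua:m(\ua)\le t\}$. If $t<\sqrt{13}=3.605\ldots$, then $\Sigma_t\subset\{1,2\}^\Z$. By \cite{Mo18},
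\[D(t):=\dimH K(\Sigma_t)=\dimB K(\Sigma_t),\qquad d(t)=\min\{1,2D(t)\}.\]

\subsection{Results on the local dimension}

Since $d$ is continuous, the middle term of \eqref{eq:main} lies between the other two. So \eqref{eq:main} holds at every point of $L'$ outside the \emph{exceptional set}
\[E:=\{t\in L':\dloc(t)<d(t)\}\subset(3,c_F).\]
For $t>3$ define
\[\rho(t)=\min\Big\{\frac{t-3}5,\frac18\Big\},\qquad \beta(t)=\frac{\log2}{\log(1/\rho(t))}.\]
Our first result holds throughout the spectrum.

\begin{theorem}\label{thm:gap}
The set $E$ is open in $L'$, and every $t\in E$ satisfies $\dloc(t)\le2\beta(t)\le\frac23d(t)$. Consequently, for every $s>3$,
\[\dimH(E\cap(-\infty,s])\le2\beta(s)\le\tfrac23\,d(s).\]
\end{theorem}

Near $3$ the bound is $O(1/|\log\eps|)$ for $s=3+\eps$. This is negligible compared with $d(3+\eps)$, which is asymptotic to $2\log|\log\eps|/|\log\eps|$ by \cite{EGMR}.

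A set of small dimension may be dense in $L'$, so Theorem~\ref{thm:gap} does not produce any interval on which \eqref{eq:main} always holds. Our second result does.

\begin{theorem}\label{thm:closure}
For every $s\in(3,t_1]$, the closure of $E$ satisfies $\dimH(\overline E\cap(-\infty,s])<d(s)$.
\end{theorem}

Thus, in the whole range where $d$ varies, the intervals on which \eqref{eq:main} has no exception cover each initial segment of $L$ up to a closed set of smaller dimension.

\begin{corollary}\label{cor:dense}
Let $t\in L'\setminus E$ with $t<t_1$; for example, $t=3$. Every neighbourhood of $t$ contains an open interval $I$ such that $I\cap L'\ne\varnothing$ and \eqref{eq:main} holds at all points of $I\cap L'$.
\end{corollary}

These intervals are not explicit. The following ones are, and they are disjoint from those of \cite{EJM}.

\begin{theorem}\label{thm:explicit}
Each of the intervals $(3.296,3.314)$, $(4.234,4.32)$ and $(4.434,4.459)$ meets $L'$ and is disjoint from $E$.
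\end{theorem}

The three theorems are proved in Sections~\ref{sec:exits}, \ref{sec:closure} and \ref{sec:explicit}, respectively.

\subsection{Related work and methods}

The closest results besides \cite{EJM} come from the study of connections between subshifts of $\Sigma_t$ by Moreira and Silva Villamil \cite{MV1}. They describe in \cite{MV2} parts of $L$ near $3$ up to sets of smaller dimension, and Silva Villamil \cite{Vi} studies $\dloc$ at points where the dimension concentrates. Yamada \cite{Ya} recently found two intervals contained in $L\cap[4.511,4.528]$, on which \eqref{eq:main} is therefore immediate.

We obtain full local dimension by gluing, as in \cite{EJM}. The idea that sequences which cannot be glued are confined to a thin Cantor set is due to Matheus and Moreira \cite{MM}; see also \cite{MMPV}. Those papers argue interval by interval. We use continuations by Sturmian words instead, which work uniformly down to $3$. For Theorem~\ref{thm:closure} we show that a point of $\overline E$ forces, at every small scale, either a long word from a thin family or a coincidence between two values $\lambda_i$ and $\lambda_j$. We count coincidences with a result of Rossi and Shmerkin \cite{RS}, which rests on Shmerkin's inverse theorem.

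\subsection{What remains open}

We do not prove that $E$ is empty, and we know no point of it. Thus Moreira's question is not fully answered here. By Lemma~\ref{lem:components}, a negative answer to the first question below would settle it.

\begin{question}
Is there an infinite transitive subshift of finite type $X$, and $t\in(\max m(X),c_F)$, such that $X$ has no exit below $t$ in the sense of Definition~\ref{def:exit}?
\end{question}

\begin{question}
Is $\dimH\overline E<1$?
\end{question}

\section{Exits and the local dimension}\label{sec:exits}

In this section we show that a subshift which cannot be connected with $\overline1$ has small dimension, and we deduce Theorem~\ref{thm:gap}.

\subsection{Continued fraction estimates}

The \emph{size} of a finite word $w$ is $r(w)=2\log q$, where $q$ is the denominator of $[0;w]$. We have $r(w^T)=r(w)$ and $r(vw)=r(v)+r(w)+O(1)$. Two numbers of the form $[0;w,\dots]$ differ by at most $e^{-r(w)}$. If they are irrational with digits at most $4$, and $w$ is their longest common prefix, they differ by at least a constant times $e^{-r(w)}$. So, for a subshift $X\subset\Sigma_5$, the number $\dimB K(X)$ is the upper exponential growth rate in $R$ of the number of words of $X$ of size at most $R$. In particular, $\dimB K(X)=\dimB K(X^T)$.

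The \emph{past} of $\ua$ is $(a_j)_{j\le0}$. We put
\[x(\ua)=-[0;a_0,a_{-1},\dots],\qquad y(\ua)=[a_1;a_2,\dots].\]
We will often use the following two facts.

\emph{Interpolation.} If $\ua,\ub,\uc$ have the same past and $y(\uc)$ lies between $y(\ua)$ and $y(\ub)$, then $\lambda_j(\uc)\le\max\{\lambda_j(\ua),\lambda_j(\ub)\}$ for $j\le1$. Indeed, these $\lambda_j$ are monotone functions of $y$.

\emph{Splicing.} Suppose that $\ua$ and $\ub$ contain $vw$ at the same place. Let $\uc$ follow $\ua$ up to the end of this word and $\ub$ afterwards. Then $|\lambda_j(\uc)-\lambda_j(\ua)|\le e^{-r(w)}$ for $j$ up to the end of $v$, and $|\lambda_j(\uc)-\lambda_j(\ub)|\le e^{-r(v)}$ for all later $j$.

For $z=p/q\in\Q\cup\{\infty\}$ in lowest terms, define the \emph{height}
\[h_z(x,y)=\frac{|x-y|}{|qx-p|\,|qy-p|}.\]
It is invariant under the simultaneous action of $GL_2(\Z)$ on $x,y,z$. The equivalence of the two descriptions of $M$ is the identity $m(\ua)=\sup_zh_z(x(\ua),y(\ua))$.

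\begin{lemma}\label{lem:count}
Let $-1<x<0$, let $Y\subset(1,5)\setminus\Q$, and let $0<\tau<t$ satisfy $\frac{t-\tau}{t+\tau}\le\rho\le\frac18$. Suppose that between any two points $y,y'\in Y$ there is a rational $z$ such that $h_z(x,y)\ge\tau$, $h_z(x,y')\ge\tau$, and $h_z(x,\cdot)\le t$ on $Y$. Then, for $\delta<1$, a $\delta$-separated subset of $Y$ has $O(\delta^{-\log2/\log(1/\rho)})$ points, with an absolute constant.
\end{lemma}

\begin{proof}
The map $\phi(y)=1/(y-x)$ is uniformly bi-Lipschitz on $(1,5)$, and $h_z(x,y)=c/|\phi(y)-\phi(z)|$ with $c=c(x,z)>0$. Take a finite subset of $\phi(Y)$ with at least two points, and let $z$ correspond to its two extreme points. All its points are at distance between $c/t$ and $c/\tau$ from $\phi(z)$, which cuts it into two parts. If $b$ is the largest distance from $\phi(z)$ in one part, then that part has diameter at most $b-c/t$, while the whole set has diameter at least $b+c/t$. The ratio is at most $\frac{t-\tau}{t+\tau}\le\rho$. After $k$ steps we have at most $2^k$ parts, each of diameter at most $\rho^k$.
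\end{proof}

\subsection{Sturmian continuations}

Here we consider words in the two blocks $11$ and $22$. Such a word is \emph{balanced} if the numbers of blocks $22$ in two factors with equally many blocks differ by at most one. We use the following standard facts on Sturmian words (see \cite[Chapter 2]{Lo} and \cite{Re}). The characteristic word $c_\theta$ of irrational slope $\theta\in(0,1)$ is recurrent, and it has the same factors as every mechanical word of slope $\theta$. It depends monotonically and continuously on $\theta$. Its one-sided limits at a rational slope in $(0,1)$ are $\overline{\pi\,1122}$ and $\overline{\pi\,2211}$, where $\pi$ is a palindrome in the blocks. Its limits at the ends are $\overline1$ and $\overline2$.

Let $\mathcal S$ be the closure of $\{c_\theta\}$. For $c\in\mathcal S$, the sequences $c^T1122\,c$ and $c^T2211\,c$ are balanced. Put $C=\{[0;2,c]:c\in\mathcal S\}$. Since $[0;2,w]+[0;1,1,w]=1$, the value at the marked position of $v^T11\,2^*2\,w$ is
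\begin{equation}\label{eq:three}
3+[0;2,w]-[0;2,v].
\end{equation}
Part (ii) of the next lemma is classical; these are the gaps behind McShane's identity \cite{Mc}.

\begin{lemma}\label{lem:sturm}\hfill
\begin{enumerate}
\item Let $c\in\mathcal S$ and $\eps>0$. There are words $\tilde c$ ending in $\overline1$, with arbitrarily long prefixes in common with $c$, such that $c^T1122\,\tilde c$ and $c^T2211\,\tilde c$ belong to $\Sigma_{3+\eps}$.
\item If $u\in(0,\frac12)\setminus C$, there are a reduced fraction $p/q$ and $\Delta<0.382$ such that $\Delta(3-\Delta)=q^{-2}$, $|u-p/q|<\Delta$, and $\operatorname{dist}(u,C)=\Delta-|u-p/q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If \eqref{eq:three} exceeds $3$ in a sequence of blocks, then $v=\pi11\dots$ and $w=\pi22\dots$ for some word $\pi$ in the blocks, and the factor $11\pi^T1122\pi22$ is not balanced. Hence, for $n$ large, a sequence all of whose factors of $n$ blocks are balanced lies in $\Sigma_{3+\eps}$.

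Say that an irrational $\theta$ \emph{escapes} if some factor of $c_\theta$ with $n$ blocks can be continued to a word ending in $\overline1$ all of whose factors of $n$ blocks are balanced. By recurrence, every such factor of $c_\theta$ can then be so continued. Given $\theta_0\in[0,1]$, choose $\xi$ with $k\theta_0+\xi\notin\Z$ for $0\le k\le n$. The first $n$ letters of the mechanical word of slope $\theta$ and intercept $\xi$ are constant for $\theta$ near $\theta_0$. So either all irrationals near $\theta_0$ escape, or none does. Those for which $c_\theta$ is close to $\overline1$ escape. As $[0,1]$ is connected, all irrationals escape. Every factor of $c$ is a factor of some $c_\theta$, and (i) follows.

(ii) A bounded gap of $C$ has endpoints $e_-=[0;2,\overline{\pi1122}]$ and $e_+=[0;2,\overline{\pi2211}]$. Let $p/q=[0;2,\pi,2]=[0;2,\pi,1,1]$. Then
\[e_-=[0;2,\pi,1,1,2+e_-]<p/q<[0;2,\pi,2,3-e_+]=e_+.\]
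Reversing the two expansions of $p/q$ gives $p/q$ and $1-p/q$. The formula for the error of a convergent therefore reads
\[e_+-\frac pq=\frac1{q^2(3-e_++p/q)},\qquad \frac pq-e_-=\frac1{q^2(3+e_--p/q)}.\]
So both differences equal the smaller root $\Delta$ of $\Delta(3-\Delta)=q^{-2}$, and $\Delta\le(3-\sqrt5)/2$. If $u<\min C=(3-\sqrt5)/2$, take $p/q=0/1$. If $u>\max C=\sqrt2-1$, take $p/q=1/2$.
\end{proof}

\subsection{Subshifts with no exit}

Put $\tau(t)=3-(t-3)/5$ for $3<t\le3.6$, and $\tau(t)=t-0.77$ for $3.6<t\le5$. In both ranges,
\begin{equation}\label{eq:ratio}
\frac{t-\tau(t)}{t+\tau(t)}<\rho(t).
\end{equation}

\begin{lemma}\label{lem:key}
Let $3<t\le5$, and let $\ua,\ub\in\Sigma_t$ have the same past, with $a_1<b_1$. Write $x=x(\ua)$. At least one of the following holds.
\begin{enumerate}
\item There is a sequence $\uc$ with this past, ending in $\overline1$, such that $y(\ua)<y(\uc)<y(\ub)$ and $\lambda_j(\uc)\le t$ for $j\ge2$. If $t\le3.6$, then even $\lambda_j(\uc)\le(t+3)/2$ for $j\ge2$.
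\item Both $h_{b_1}(x,y(\ua))$ and $h_{b_1}(x,y(\ub))$ are at least $\tau(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value at a digit $1$ is less than $3$. So (i) holds with the continuation $(a_1+1)\overline1$ if $b_1\ge a_1+2$, and with $a_1\overline1$ if $a_2\ge2$. Otherwise
\[y(\ua)=[b_1-1;1,\alpha],\qquad y(\ub)=[b_1;\gamma],\qquad \alpha,\gamma>1.\]
Increasing $\alpha$ or $\gamma$ gives a point between $y(\ua)$ and $y(\ub)$. The map $y\mapsto1/(y-b_1)$ sends $b_1,x,y(\ua),y(\ub)$ to $\infty,-u,-1-\alpha,\gamma$, where $u=[0;b_1,a_0,a_{-1},\dots]<\frac12$. Thus the heights in (ii) are
\[\alpha+1-u=\lambda_3(\ua)\qquad\text{and}\qquad\gamma+u=\lambda_2(\ub).\]

Suppose that $t>3.6$. Consecutive numbers of the form $[n;\overline1]$ or $[n;2,\overline1]$ are less than $0.77$ apart. If one of the heights is less than $t-0.77$, we increase $\alpha$ or $\gamma$ to the next such number. That height stays below $t$. The only later digit which may differ from $1$ is a $2$, and its value is less than $[2;\overline1]+\frac56<3.6$. So (i) holds.

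Now let $t\le3.6$, so that $b_1=2$. We claim that $\operatorname{dist}(u,C)\le(t-3)/5$. We may assume $u\notin C$. Take $p/q$ and $\Delta$ from Lemma~\ref{lem:sturm}(ii), and put $v=|u-p/q|$. The rational $-p/q$ lies between $-u$ and one point $y^*\in\{-1-\alpha,\gamma\}$, and $l:=|y^*+u|\le t$. Hence
\[t\ge h_{-p/q}(-u,y^*)=\frac1{q^2}\Big(\frac1v+\frac1{l-v}\Big)\ge\frac{t}{q^2v(t-v)}.\]
So $v(t-v)\ge\Delta(3-\Delta)$, that is, $(\Delta-v)(3-\Delta-v)\le v(t-3)$. Since $v<\Delta<0.382$, the claim follows.

Choose $e=[0;2,c]\in C$ with $|e-u|\le(t-3)/5$. If $\gamma\ge3-e$ and $\alpha\ge2+e$, then (ii) holds. Suppose that $\gamma<3-e=[2;1,1,c]$. Continue the past by $2211\,\tilde c$, with $\tilde c$ as in Lemma~\ref{lem:sturm}(i) and close to $c$. The backward continued fraction at position $2$ is $u$, while in $c^T2211\,\tilde c$ it is $e$. Therefore $\lambda_j\le3+\eps+|e-u|$ for $j\ge2$, which gives (i). If $\alpha<2+e=[2;2,c]$, continue by $1122\,\tilde c$ and argue in the same way from position $3$, where the backward fractions are $1-u$ and $1-e$.
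\end{proof}

If two sequences with the same past first differ at a later position, we apply the lemma after a shift. By invariance of heights, (ii) then gives a rational between $y(\ua)$ and $y(\ub)$ at which both heights are at least $\tau(t)$.

\begin{definition}\label{def:exit}
Let $X$ be a transitive subshift of finite type with $\max m(X)<t$. An \emph{exit of $X$ below $t$} is a sequence $\uc$ with $m(\uc)<t$ which has the past of a point of $X$ and ends in $\overline1$. An \emph{entrance} of $X$ is the reversal of an exit of $X^T$.
\end{definition}

Here transitive means irreducible: any word of $X$ can be followed, after some connecting word, by any other.

\begin{proposition}\label{prop:thin}
Let $3<t\le5$ and let $X$ be as in Definition~\ref{def:exit}. If $X$ has no exit below $t$, or no entrance below $t$, then $\dimB K(X)=\dimB K(X^T)\le\beta(t)$.
\end{proposition}

\begin{proof}
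By symmetry, assume that there is no exit. Choose $t_0\in(3,t)$ with $X\subset\Sigma_{t_0}$. Fix a past occurring in $X$, and let $Y$ be the set of all $y(\ua)$ with $\ua\in X$ having this past. By interpolation, alternative (i) of Lemma~\ref{lem:key} at level $t_0$ would give an exit. So (ii) holds for every pair of points of $Y$. Lemma~\ref{lem:count} and \eqref{eq:ratio} give $\dimB Y\le\beta(t_0)\le\beta(t)$. By transitivity, $K(X)$ is a finite union of bi-Lipschitz images of subsets of $Y$.
\end{proof}

\begin{lemma}\label{lem:compare}
For every $t>3$ we have $\beta(t)\le d(t)/3$.
\end{lemma}

\begin{proof}
This is clear for $t\ge t_1$. For $t<t_1$ we must show that $D(t)\ge\frac32\beta(t)$.

Let $\varphi=[1;\overline1]$ and $\vartheta=[2;\overline2]$, and let $F_k$ and $P_l$ be the Fibonacci and Pell numbers. Consider concatenations of words $1^k2^l$ with $k\ge1$ and $l\ge2$. For $0<\xi\le0.733$, the derivative of $\xi\mapsto[0;1^k,2^{l-1},2+\xi]$ has modulus
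\[\big((F_{k+1}+F_k\xi')(P_{l+1}+P_l\xi)\big)^{-2}\quad\text{with }0<\xi'<\tfrac12.\]
We have $F_{k+1}+F_k/\varphi=\varphi^k$, $P_{l+1}+P_l/\vartheta=\vartheta^l$ and $P_l\le0.36\,\vartheta^l$. So this modulus is at least $(1.12\,\varphi^k\vartheta^l)^{-2}$. By the usual lower bound for the dimension of a Cantor set, applied to finite subfamilies, $D(t)\ge s$ whenever all concatenations of a family of these words lie in $\Sigma_t$ and
\[S:=\sum(1.12\,\varphi^k\vartheta^l)^{-2s}>1.\]

If $3.13\le t<t_1$, take all $k\ge1$, $l\ge2$. The concatenations avoid $121$, so $m<3.13$ \cite[Section 3.2]{EJM}. For $s=0.39$ we get $S>1.02$, while $\frac32\beta(t_1)<0.385$.

If $3.051\le t<3.13$, take all $k,l\ge2$. The concatenations avoid $121$ and $212$, so $m<3.051$ \cite[Section 3.1]{EJM}. For $s=0.3$ we get $S>1.7$, while $\frac32\beta(3.13)<0.29$.

If $t<3.051$, let $n\ge3$ be the least integer with $\varphi^{-2n}/2\le t-3$, and take $l=2$, $k\ge n$ (compare \cite{EGMR}). The value at each digit $2$ has the form \eqref{eq:three}, where $v$ and $w$ begin with $1^{n-2}$. The next complete quotients are $v'\in[\frac43,\frac52]$ and $w'\in[\frac32,2]$. Hence the value exceeds $3$ by at most
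\[\frac{|v'-w'|}{(F_{n+1}v'+F_n)(F_{n+1}w'+F_n)}\le\frac1{\frac43\varphi^n\cdot\frac32\varphi^n}\le t-3.\]
Minimality of $n$ gives $(1.12\,\varphi^n\vartheta^2)^{-2}>(t-3)/60=\rho(t)/12$. For $s=\frac32\beta(t)<0.227$ we have $\rho(t)^s=2^{-3/2}$, and so
\[S\ge\frac{2^{-3/2}\,12^{-0.227}}{1-\varphi^{-0.454}}>\frac{0.2}{0.197}>1.\qedhere\]
\end{proof}

\subsection{The local dimension}

Let $\CN$ be the closure of the set of numbers $m(\overline1W\overline1)$, where $W$ is a finite word. The proof of the next proposition follows the gluing argument of \cite[Section 2.2]{EJM}.

\begin{proposition}\label{prop:full}
If $t\in\CN\cap(3,5)$, then $t\in L'$ and $\dloc(t)=d(t)$.
\end{proposition}

\begin{proof}
Let $\eps,\eta>0$. By \cite[Lemma 2]{Mo18} and Lemma~\ref{lem:compare}, there is a finite set of words $A$ whose concatenations form a subshift $\Sigma(A)$ with $\max m(\Sigma(A))<t$, and whose Gauss--Cantor set $K(A)$ has dimension greater than both $D(t)-\eta$ and $\beta(t)$. For $n$ large, the words of length $n$ of $\Sigma(A)$ define a transitive subshift of finite type $X\supset\Sigma(A)$ with $\max m(X)<t$. By Proposition~\ref{prop:thin}, it has an exit and an entrance below $t$. By transitivity and splicing, there are words $U,V$ and a number $t'$ with $\max\{3,\max m(X)\}<t'<t$ such that
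\[m(\omega^-U\overline1)\le t'\quad\text{and}\quad m(\overline1V\omega^+)\le t'\]
for all one-sided infinite concatenations $\omega^\pm$ of words of $A$.

Choose $W$ such that $m(\overline1W\overline1)$ exceeds $t'$ and lies in $(t-\eps,t+\eps)$. Put $Z=U1^NW1^NV$ with $N$ large. By splicing, every $m(\omega^-Z\omega^+)$ exceeds $t'$, lies in $(t-\eps,t+\eps)$, and is attained inside $Z$. It also belongs to $L$. Indeed, if $Z_n$ consists of $Z$ with the $n$ adjacent words of $A$ on each side, it is the Lagrange value of $Z_1Z_2Z_3\dots$.

By Baire's theorem, the maximum is attained at one fixed position of $Z$ for all $(\omega^-,\omega^+)$ in some product of cylinders. So $L\cap(t-\eps,t+\eps)$ contains the sum of M\"obius images of $K(A^T)$ and $K(A)$. These are regular Cantor sets of equal dimension which are not essentially affine \cite{Mo18}. By Moreira's dimension formula \cite[Theorem 1]{Mo23}, the sum has dimension $\min\{1,2\dimH K(A)\}\ge d(t)-2\eta$.
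\end{proof}

\begin{lemma}\label{lem:components}
Suppose that $(t-\eps,t+\eps)\subset(3,5)\setminus\CN$. Then
\[L\cap(t-\eps/2,t+\eps/2)\subset\lambda_0(X_1)\cup\dots\cup\lambda_0(X_n),\]
where each $X_i$ is a transitive subshift of finite type with $|\max m(X_i)-t|<\eps$, which has no exit or no entrance below $t+\eps$.
\end{lemma}

\begin{proof}
For $N$ large, the words of length $N$ of $\Sigma_{t+\eps/2}$ define a subshift of finite type $X$ with $\max m(X)<t+\eps$. Let $|\ell(\ua)-t|<\eps/2$. The limit points of the forward shifts of $\ua$ lie in $\Sigma_{t+\eps/2}$. So a tail of $\ua$ is a path in the finite graph defining $X$, and it eventually stays in one transitive component $X_i$. Thus $\ell(\ua)=\lambda_0(\ub)$ for some $\ub\in X_i$. If $X_i$ had both an entrance and an exit below $t+\eps$, we could splice them to a point of $X_i$ containing a long central word of $\ub$. This would give a number $m(\overline1W\overline1)\in(t-\eps,t+\eps)$, a contradiction.
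\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $t\in L'\cap(3,5)$ and $t\notin\CN$. Since $\lambda_0(X)\subset\Z+K(X)+K(X^T)$, Lemma~\ref{lem:components} and Proposition~\ref{prop:thin} give $\dimH(L\cap(t-\eps/2,t+\eps/2))\le2\beta(t+\eps)$ for small $\eps$. Hence $\dloc(t)\le2\beta(t)\le\frac23d(t)$. Together with Proposition~\ref{prop:full}, this shows that
\begin{equation}\label{eq:E}
E=(L'\cap(3,5))\setminus\CN,
\end{equation}
which is open in $L'$. The bound for $\dimH(E\cap(-\infty,s])$ follows from the countable stability of Hausdorff dimension, because $\beta$ is continuous and non-decreasing.
\end{proof}

\section{The closure of the exceptional set}\label{sec:closure}

In this section we prove Theorem~\ref{thm:closure}. The neighbourhoods used above may be arbitrarily small, so we now need finite covers of $E$ at scales prescribed in advance.

\begin{definition}\label{def:blocked}
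A number $t$ is \emph{$T$-blocked} if there are sequences $\ua,\ub$ with the same past and $a_1\ne b_1$ such that
\begin{enumerate}
\item $m(\ua)<t$ and $m(\ub)<t$;
\item each of $\ua,\ub$ has a position $j\ge2$ with $\lambda_j\ge t-e^{-T}$;
\item every sequence with this past which ends in $\overline1$ has Markov value at least $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:blocked}
For every $T>0$, each $t\in E$ is a limit of $T$-blocked numbers.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, Lemma~\ref{lem:components} applies for all small $\eps\le e^{-T}/2$. Since $t\in L'$, some $X_i$ is infinite. Reversing it if necessary, we may assume that it has no exit below $t+\eps$. Being infinite and transitive, it contains two sequences with the same past and different digits at position $1$. By transitivity, we may choose both to pass later through a long central word of a point maximizing $\lambda_0$. Thus $t+\eps$ is $T$-blocked.
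\end{proof}

For the rest of the section fix $3<s_0<s\le t_1$, and write $K=K(\Sigma_s)$, $D=D(s)\le\frac12$ and $\beta=\beta(s)\le\frac23D$. All digits are now $1$ or $2$. The number of words of $\Sigma_s$ of size at most $R$ is at most $e^{(D+o(1))R}$.

\subsection{Counting coincidences}

A set is \emph{$\alpha$-porous} if every ball of radius $r$ contains a ball of radius $\alpha r$ disjoint from it. For a finitely supported measure, let $\|\mu\|_2^2=\sum_x\mu(\{x\})^2$. We use the case $p=q=2$ of \cite[Proposition 3.2]{RS}.

\begin{proposition}[Rossi--Shmerkin]\label{prop:RS}
Given $\alpha,\sigma>0$, there is $\eps>0$ such that the following holds for $\delta=2^{-n}$ small enough. If $\mu,\nu$ are probability measures on $\delta\Z\cap[0,1)$, the support of $\mu$ is $\alpha$-porous, and $\|\nu\|_2<\delta^{\sigma/2}$, then $\|\mu*\nu\|_2<\delta^\eps\|\mu\|_2$.
\end{proposition}

\begin{lemma}\label{lem:coincidence}
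There is $\eta_1>0$ such that the following holds for small $\delta>0$. Let $\CP$ be an indexed family of at most $\delta^{-D-\eta_1}$ pairs $(f,g)\in\R^2$. Suppose that each interval of length $\delta$ contains $f-g$ for at most $\delta^{-4D/5}$ members. Then the numbers lying within $2\delta$ of both $f+K$ and $g+K$, for some member of $\CP$, can be covered by $\delta^{-2D+\eta_1}$ intervals of length $\delta$.
\end{lemma}

\begin{proof}
Take a power of two $\delta'\in(\delta/2,\delta]$, and let $A$ be the set of points of $\delta'\Z$ within $5\delta$ of $K$. Then $|A|\le\delta^{-D-o(1)}$ and $A\subset[0.36,0.74]$. The set $A$ is porous with a constant independent of $\delta$, because $K$ lies in the regular Cantor set $K(\{1,2\}^\Z)$. Take $\eps$ from Proposition~\ref{prop:RS} with $\sigma=D/10$. Put
\[n(v)=|A\cap(A-v)|,\qquad V=\{v\in\delta'\Z:n(v)\ge(\delta')^\eps|A|\}.\]
We claim that $|V|\le(\delta')^{-D/10}$. Otherwise Proposition~\ref{prop:RS} applies, after a translation, to the uniform measures $\mu$ on $A$ and $\nu$ on $V$. It gives the contradiction
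\[(\delta')^\eps\le(\mu*\nu)(A)\le|A|^{1/2}\|\mu*\nu\|_2<(\delta')^\eps.\]

Let $v\in\delta'\Z$ be nearest to $f-g$. If $t$ is within $2\delta$ of $f+x$ and of $g+y$, with $x,y\in K$, then the point of $\delta'\Z$ nearest to $x$ belongs to $A\cap(A-v)$. So the pair $(f,g)$ accounts for $O(n(v))$ intervals. Separating the cases $v\notin V$ and $v\in V$, the total is
\[O\big(\delta^{-D-\eta_1+\eps}|A|+\delta^{-D/10-4D/5}|A|\big).\]
It suffices to take $\eta_1=\min\{\eps/3,D/20\}$.
\end{proof}

\subsection{Covering the blocked numbers}

\begin{proposition}\label{prop:cover}
There is $\eta_2>0$ such that, for large $T$, the $T$-blocked numbers in $(s_0,s)$ are covered by $O(T)$ families of intervals. Each family consists of at most $\delta^{-2D+\eta_2}$ intervals of a common length $\delta\le e^{-T/3}$.
\end{proposition}

\begin{proof}
Put $\eta=\min\{\eta_1/5,D/100\}$ and $\kappa=D\eta/100$. Let $t\in(s_0,s)$ be $T$-blocked, with sequences $\ua,\ub$. In each sequence, call the first position $j\ge2$ with $\lambda_j\ge t-e^{-T}$ its \emph{peak}. Call the word at positions $1,\dots,j-1$ its \emph{approach}. We distinguish four cases.

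\smallskip
\noindent\emph{Case 1: both approaches have size at most $\eta T$.}
Let $\delta=e^{-T}$, let $v_a,v_b$ be the approaches, and let $w$ be the shortest prefix of $a_0a_{-1}\dots$ of size at least $T$. Let $f$ be the digit at the peak of $\ua$ plus $[0;v_a^T,w]$, and define $g$ from $\ub$ in the same way. Then $t$ is within $2\delta$ of $f+K$ and of $g+K$. There are at most $e^{(D+2\eta+o(1))T}$ choices of these data.

Fix the approaches and the two digits. Then $f-g=\psi(\xi)$, where $\xi=[0;w]$ and
\[\psi'=\frac{(-1)^{|v_a|}}{Q_a^2}-\frac{(-1)^{|v_b|}}{Q_b^2}=\frac{N}{Q_a^2Q_b^2}.\]
Here $|v|$ is the number of digits of $v$, and $Q_a(\xi)=q+p\xi$ where $p/q=[0;v_a]$; similarly for $Q_b$. The polynomial $N$ has integer coefficients and degree at most $2$. It is not zero. Otherwise $[0;v_a]=[0;v_b]$ with lengths of equal parity, so $v_a=v_b$, contradicting $a_1\ne b_1$. Hence $[0,1]$ splits into at most three intervals on which $\psi$ is monotone, and for a subinterval $I$ of one of these,
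\[|\psi(I)|\ge\tfrac1{16}e^{-2\eta T}\int_I|N|\ge c\,e^{-2\eta T}|I|^3\]
with $c>0$ absolute. So knowing $f-g$ to within $\delta$ confines $\xi$ to three intervals of length at most $e^{-T/4}$. This leaves $O(1)$ choices for the prefix of $w$ of size $T/4+O(1)$. Thus an interval of length $\delta$ contains $f-g$ for at most $e^{(3D/4+2\eta+o(1))T}\le\delta^{-4D/5}$ choices of the data, and Lemma~\ref{lem:coincidence} applies.

\smallskip
In the other cases, we name the sequences so that the approach of $\ua$ has size greater than $\eta T$. Let $j$ be its peak. For $2\le i<j$ put
\[R_i=r(a_{i+1}\dots a_{j-1}),\qquad H_i=-\log(t-\lambda_i(\ua))<T.\]

\smallskip
\noindent\emph{Case 2: some $i$ has $R_i\ge T/2$ and $H_i\ge R_i-\eta T$.}
Then $R=\lfloor R_i\rfloor\le(1+\eta)T$ takes $O(T)$ values. Fix it and put $\delta=e^{-R+\eta T}\in[e^{-T},e^{-T/3}]$. With $w=a_{i+1}\dots a_{j-1}$, let
\[f=a_i+[0;w],\qquad g=a_j+[0;w^T].\]
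Again $t$ is within $2\delta$ of $f+K$ and of $g+K$. There are at most $e^{(D+o(1))R}\le\delta^{-D-4\eta}$ words $a_iwa_j$. Write $w=w_1w_2$ with both sizes $R/2+O(1)$. Given $a_i$, $a_j$, $w_1$, and $f-g$ to within $\delta$, we know $[0;w^T]$ to within $O(e^{-R/2})$. This leaves $O(1)$ choices for $w_2$. So an interval of length $\delta$ contains $f-g$ for at most $e^{(D/2+o(1))R}\le\delta^{-4D/5}$ words, and Lemma~\ref{lem:coincidence} applies.

\smallskip
In the last two cases we take $\delta=e^{-T}$. The number $t$ is determined to within $O(\delta)$ by the \emph{central word}, which consists of $a_j$ and the shortest words of size at least $T$ on its two sides. It is enough to improve the trivial bound $e^{(2D+o(1))T}$ for the number of central words by an exponential factor.

\smallskip
\noindent\emph{Case 3: some $i$ has $\kappa T\le R_i<T/2$ and $H_i\ge\kappa T$.}
The part of the central word from position $i$ onwards determines $\lambda_j(\ua)$, and hence $t$ and $\lambda_i(\ua)$, to within $O(e^{-\kappa T})$. It therefore determines $[0;a_{i-1},a_{i-2},\dots]$ to the same precision. So there are $O(1)$ choices for the word of size $\kappa T+O(1)$ just before position $i$. This leaves at most $e^{(2D-\kappa D+o(1))T}$ central words.

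\smallskip
\noindent\emph{Case 4: none of the above holds.}
Then
\begin{equation}\label{eq:slack}
H_i<\max\{\kappa T,\,R_i-\eta T\}\qquad\text{whenever }2\le i<j\text{ and }R_i\ge\kappa T.
\end{equation}
Let $k$ be the last position with $R_k\ge(\eta/2+2\kappa)T$. Let $v$ be the shortest suffix of $\dots a_{k-1}a_k$ of size at least $4\kappa T$. Let $w$ be the shortest prefix of $a_{k+1}a_{k+2}\dots$ of size at least $\eta T/2$. For large $T$, every position $i$ of $vw$ satisfies $2\le i<j$ and $\kappa T\le R_i\le\eta T$, so that $H_i<\kappa T$.

We divide the triples $(t,\ua,\ub)$ into at most $e^{(6\kappa+o(1))T}$ classes. A class fixes the word $v$, an interval of length $e^{-2\kappa T}$ containing $t$, and whether an increase of $[a_{k+1};a_{k+2},\dots]$ moves $y(\ua)$ towards $y(\ub)$ or away from it. We claim that only $O(e^{\beta\eta T/2})$ words $w$ occur in each class.

Take two triples $(t,\ua,\ub)$ and $(t',\ua',\ub')$ in one class, with $w\ne w'$. Let $\ua''$ follow $\ua$ up to the end of $v$, and then continue as $\ua'$ does after its copy of $v$. Exchanging the triples if necessary, we may assume that $y(\ua'')$ lies between $y(\ua)$ and $y(\ub)$. Let $n>k$ be the first position where $\ua''$ differs from $\ua$. We check that
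\begin{equation}\label{eq:splice}
\sup_{i\le n}\lambda_i(\ua'')<t,\qquad m(\ua'')\le t+O(e^{-2\kappa T}).
\end{equation}
Write $v=v_1v_2$ with both sizes $2\kappa T+O(1)$.
\begin{itemize}
\item For $i\le1$, interpolation gives $\lambda_i(\ua'')\le\max\{m(\ua),m(\ub)\}<t$.
\item For $i\ge2$ up to the end of $v_1$, the size of $a_{i+1}\dots a_k$ is at least
\[\max\{2\kappa T,\,R_i-(\eta/2+2\kappa)T\}-O(1),\]
which exceeds $H_i$ by \eqref{eq:slack}. Hence $|\lambda_i(\ua'')-\lambda_i(\ua)|<e^{-H_i}$, and $\lambda_i(\ua'')<t$.
\item For later $i$, the value $\lambda_i(\ua'')$ is within $O(e^{-2\kappa T})$ of the corresponding value in $\ua'$, which is less than $t'\le t+e^{-2\kappa T}$. If $i\le n$, the corresponding position lies in $vw'$. Its value is then less than $t'-e^{-\kappa T}$, so $\lambda_i(\ua'')<t$.
\end{itemize}

Apply Lemma~\ref{lem:key} to $\ua$ and $\ua''$ at position $n$, with level $t+O(e^{-2\kappa T})<3.6$. Alternative (i) would give a sequence $\uc$ ending in $\overline1$ with $\sup_{i\le n}\lambda_i(\uc)<t$, by \eqref{eq:splice} and interpolation. Its later values would be at most $(t+3)/2+o(1)$, which is less than $t$ because $t>s_0$. This contradicts Definition~\ref{def:blocked}(iii). So (ii) holds, and both heights are at least $\tau(s)-o(1)$.

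Now choose one triple in the class for each word $w$, and let $Y$ be the set of the numbers $[a_{k+1};a_{k+2},\dots]$. Its points are separated by a constant times $e^{-\eta T/2}$. The numbers $-[0;a_k,a_{k-1},\dots]$ in the class all lie within $e^{-4\kappa T}$ of one of them, say $x_0$. For rational $z=p/q>1$, the height
\[h_z(x,y)=\frac1{q^2}\Big|\frac1{y-z}-\frac1{x-z}\Big|\]
is $1$-Lipschitz in $x<0$. So Lemma~\ref{lem:count} applies to $x_0$ and $Y$, with lower bound $\tau(s)-o(1)$ and upper bound $s+o(1)$. Since \eqref{eq:ratio} is strict, we may take $\rho=\rho(s)$. This proves the claim.

The rest of the central word has total size $(2-\eta/2)T+O(1)$. Hence there are at most $e^{(2D-\eta_3+o(1))T}$ central words, where
\[\eta_3=(D-\beta)\eta/2-6\kappa\ge D\eta/6-6D\eta/100>0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Choose $s_0>3$ with $d(s_0)<d(s)$. The cover in Proposition~\ref{prop:cover} is finite, so by Lemma~\ref{lem:blocked} the closures of its intervals cover $\overline E\cap(s_0,s)$. The sum of their lengths to the power $2D-\eta_2/2$ is $O(Te^{-\eta_2T/6})$, which tends to $0$. Since $\overline E\subset L$, we obtain
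\[\dimH(\overline E\cap(-\infty,s])\le\max\{d(s_0),\,2D-\eta_2/2\}<2D=d(s).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $J=(t-\eps,t+\eps)$ with $t+\eps\le t_1$. We have $\dimH(L\cap J)\ge d(t)\ge d(t-\eps)$, and hence $\dimH(L\cap J)=d(t+\eps)>0$. By Theorem~\ref{thm:closure}, the set $(L\cap J)\setminus\overline E$ is uncountable. So some component $I$ of $J\setminus\overline E$ meets $L'$.
\end{proof}

\section{Three explicit intervals}\label{sec:explicit}

In this section we prove Theorem~\ref{thm:explicit}. As in \cite[Section 3]{EJM}, we compare with an extremal periodic continuation.

\begin{lemma}\label{lem:criterion}
Let $\nu<\mu$ and let $w$ be a finite word. Suppose that every $\ub$ with $m(\ub)<\mu$ and $b_1\ge2$ satisfies
\begin{enumerate}
\item $[0;b_2,b_3,\dots]\ge[0;\overline w]$;
\item $\lambda_j(\dots b_0b_1w^n\overline1)\le\nu$ for all $j\ge2$ and $n\ge1$.
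\end{enumerate}
Then $E\cap(\nu,\mu)=\varnothing$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:blocked} gives a $1$-blocked $t\in(\nu,\mu)$, with $a_1<b_1$, say. By (i), $y(\ua)<[b_1;\overline w]\le y(\ub)$. By interpolation, splicing and (ii), we get $m(\dots b_0b_1w^n\overline1)<t$ for large $n$. This contradicts Definition~\ref{def:blocked}(iii).
\end{proof}

Recall that $m<\sqrt{20}=4.472\ldots$ forces all digits to be at most $3$ \cite{CF}. In each case below, (i) follows by choosing alternately the largest and the smallest digit which creates no forbidden word. To show that an interval meets $L'$, we exhibit a point of $\CN$ in it and use Proposition~\ref{prop:full}.

\subsection{Interval $(3.296,3.314)$}

The digits are $1$ and $2$. The words $21212$ and $212111$ are forbidden, since each forces
\[m\ge2+[0;1,2,\overline{2,1}]+[0;1,1,1,\overline{1,2}]>3.3149.\]
So (i) holds with $w=212112$. In (ii), each digit $2$ either has a neighbour $2$, and then its value is less than $3.16$, or reads outwards $112$ on one side and $122$ or $11$ on the other. In the second case its value is at most
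\[2+[0;1,1,2,\overline{2,1}]+[0;1,2,2,\overline{2,1}]<3.2952.\]
Finally, $m(\overline1\,211212112\,\overline1)=3.3008\ldots$.

\subsection{Interval $(4.234,4.32)$}

The word $3131$ is forbidden, since it forces
\[m\ge3+[0;1,3,\overline{3,1}]+[0;1,\overline{1,3}]>4.323.\]
So (i) holds with $w=3132$. In (ii), each digit $3$ has a neighbour at least $2$, so its value is at most
\[3+[0;2,\overline{3,1}]+[0;\overline{1,3}]<4.2331.\]
Finally, $m(\overline1\,3\,\overline1)=4.2360\ldots$.

\subsection{Interval $(4.434,4.459)$}

The words $31312$ and $31313$ are forbidden, since each forces
\[m\ge3+[0;1,3,\overline{3,1}]+[0;1,2,\overline{3,1}]>4.45906.\]
So (i) holds with $w=313111$. In (ii), each digit $3$ is adjacent to $11$ or to a digit at least $2$, so its value is at most
\[3+[0;1,1,\overline{1,3}]+[0;\overline{1,3}]<4.4331.\]
Finally, $m(\overline1\,21312\,\overline1)=4.4472\ldots$. This completes the proof of Theorem~\ref{thm:explicit}.

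\begin{thebibliography}{99}

\bibitem{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem{EGMR} H. Erazo, R. Guti\'errez-Romo, C. G. Moreira and S. Roma\~na, \emph{Fractal dimensions of the Markov and Lagrange spectra near $3$}, arXiv:2208.14830.

\bibitem{EJM} H. Erazo, L. Jeffreys and C. G. Moreira, \emph{On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set}, Acta Arith. 220 (2025), 29--100.

\bibitem{Lo} M. Lothaire, \emph{Algebraic combinatorics on words}, Cambridge Univ. Press, 2002.

\bibitem{MM} C. Matheus and C. G. Moreira, \emph{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. 95 (2020), 593--633.

\bibitem{MMPV} C. Matheus, C. G. Moreira, M. Pollicott and P. Vytnova, \emph{Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra}, Adv. Math. 409 (2022), 108693.

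\bibitem{Mc} G. McShane, \emph{Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. 132 (1998), 607--632.

\bibitem{Mo18} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018), 145--170.

\bibitem{Mo23} C. G. Moreira, \emph{Geometric properties of images of cartesian products of regular Cantor sets by differentiable real maps}, Math. Z. 303 (2023); arXiv:1611.00933.

\bibitem{MV1} C. G. Moreira and C. C. Silva Villamil, \emph{Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum}, arXiv:2309.14646.

\bibitem{MV2} C. G. Moreira and C. C. Silva Villamil, \emph{Hausdorff dimension of some subsets of the Lagrange and Markov spectra near $3$}, preprint, 2025.

\bibitem{Re} C. Reutenauer, \emph{On Markoff's property and Sturmian words}, Math. Ann. 336 (2006), 1--12.

\bibitem{RS} E. Rossi and P. Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, Rev. Mat. Iberoam. 36 (2020), 2217--2236; arXiv:1812.05660.

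\bibitem{Vi} C. C. Silva Villamil, \emph{Concentration of dimension in the Lagrange spectrum}, arXiv:2411.16939.

\bibitem{Ya} K. Yamada, \emph{Intervals in the Lagrange and Markov spectra}, arXiv:2612.39774.

\end{thebibliography}

\end{document}
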